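\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\B{\mathcal{B}}
\newcommand\Bd{\dot{\mathcal{B}}}
\newcommand\W{\mathcal{W}}
\newcommand\DB[1]{\mathcal{D}^{(M_p)}_{L^1_{#1}}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ev[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Ultradistributions vanishing at infinity]{On the structure of ultradistributions vanishing at infinity with respect to arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{\emph{Primary.} 46F05. \emph{Secondary.} 46A04, 46E10, 26E10.}
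\keywords{Ultradistributions vanishing at infinity; the first structure theorem; quasinormable Fr\'echet spaces}

\begin{abstract}
We determine when the first structure theorem holds for the space $\Bd^{\prime\ast}_\omega$, for an arbitrary weight sequence $M_p$ and an arbitrary positive continuous weight $\omega$. In the Roumieu case it always holds. In the Beurling case it holds if and only if the test function space is quasinormable. We show that for every $M_p$ this fails for some $\omega$, and that it holds for all moderate weights if and only if $(\log p)^p\prec M_p$. Neither $(M.1)$ nor $(M.2)'$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Schwartz \cite{Schwartz} defined the distributions vanishing at infinity as the limits of compactly supported functions in the dual of $\D_{L^1}$. The same definition, applied to a weighted space $\D^\ast_{L^1_\omega}$ of ultradifferentiable functions, gives the space $\Bd^{\prime\ast}_\omega$; see \cite{Cioranescu,Pilipovic} for early work on spaces of this kind. Here $\ast$ is $(M_p)$ in the Beurling case and $\{M_p\}$ in the Roumieu case. We say that \emph{the first structure theorem holds for} $\Bd^{\prime\ast}_\omega$ if each of its elements can be written as
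\begin{equation}\label{eq:series}
f=\sum_{\alpha\in\N^d}f_\alpha^{(\alpha)},\qquad f_\alpha\in C(\R^d),\qquad \lim_{|x|\to\infty}\frac{f_\alpha(x)}{\omega(x)}=0,
\end{equation}
where
\begin{equation}\label{eq:bounds}
\sup_{\alpha\in\N^d}\sup_{x\in\R^d}\frac{\ell^{|\alpha|}M_\alpha|f_\alpha(x)|}{\omega(x)}<\infty
\end{equation}
for some $\ell>0$ in the Beurling case and for all $\ell>0$ in the Roumieu case.

Under Komatsu's conditions $(M.1)$, $(M.2)$, and $(M.3)$ \cite{Komatsu}, the structure of $\Bd^{\prime\ast}_\omega$ was obtained in \cite{DPPV} from a parametrix. Debrouwere, Neyt, and Vindas \cite[Theorem 1]{DNV} proved the first structure theorem under three hypotheses:
\begin{itemize}
\item $M_p$ satisfies $(M.1)$ and $(M.2)'$;
\item $\omega$ is admissible with respect to a second such sequence $A_p$;
\item the Gelfand-Shilov space $\mathcal{S}^{(M_p)}_{(A_p)}(\R^d)$ is non-trivial.
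\end{itemize}
Neyt \cite[Theorem 1.1]{Neyt} extended their result to convolutors of translation-modulation invariant Banach spaces, under hypotheses of the same kind. Admissibility forces $\omega$ to be \emph{moderate}, that is, $\omega(x+t)\le C\omega(x)e^{\lambda|t|}$ for some $C,\lambda>0$. Thus even the weights $e^{\pm|x|^2}$ are excluded.

The aim of this article is to decide what remains true when all three hypotheses are dropped. In the following statements a weight sequence is only required to satisfy $M_p/M_{p-1}\to\infty$, and a weight function is any positive continuous function. Continuity is no restriction in the setting of \cite{DNV}, and it cannot be omitted in general (Remark \ref{r:measurable}). The spaces are defined in Section \ref{s:spaces}.

\begin{theorem}\label{t:main}
Let $M_p$ be a weight sequence and let $\omega$ be a weight function.
\begin{enumerate}
\item The first structure theorem holds for $\Bd^{\prime\{M_p\}}_\omega$.
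\item It holds for $\Bd^{\prime(M_p)}_\omega$ if and only if $\DB{\omega}$ is quasinormable.
\end{enumerate}
\end{theorem}

The space $\DB{\omega}$ is quasinormable whenever $\omega(x+t)\le\omega(x)v(t)$ for a weight function $v$ with $\DB{v}\ne\{0\}$ (Proposition \ref{p:moderate}). In particular, \cite[Theorem 1]{DNV} is valid without $(M.1)$ and $(M.2)'$ for $M_p$. The space is also quasinormable, for every $M_p$, if $\omega=1$ or if $\omega(x)=e^{c|x|^s}$ with $c\in\R$ and $0<s\neq1$ (Remark \ref{r:examples}). Nevertheless, no assumption on $M_p$ alone makes the Beurling case unconditional.

\begin{theorem}\label{t:sharp}
Let $M_p$ be a weight sequence and let $d\geq1$.
\begin{enumerate}
\item There is a weight function $\omega$ on $\R^d$ such that the first structure theorem fails for $\Bd^{\prime(M_p)}_\omega$.
\item The first structure theorem holds for $\Bd^{\prime(M_p)}_\omega$ for all moderate weight functions $\omega$ on $\R^d$ if and only if $(\log p)^p\prec M_p$, that is, $M_p^{1/p}/\log p\to\infty$.
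\end{enumerate}
\end{theorem}

The condition $(\log p)^p\prec M_p$ comes from \cite{DV}. In \cite{DNV} it serves as a sufficient condition that provides a window for the short-time Fourier transform. Theorems \ref{t:main} and \ref{t:sharp} show that it is superfluous in the Roumieu case and is the exact threshold in the Beurling case. Theorem \ref{t:classes} gives the corresponding result for smaller classes of moderate weights.

The short-time Fourier transform, on which \cite{DNV,Neyt} rely, is not available here, since our test function spaces need not be invariant under translation or differentiation. In the Roumieu case we use the closed range theorem, together with the description of sequences of measures as sequences of derivatives from \cite[Section 4]{DNV}. In the Beurling case we use band-limited functions as cut-offs. Theorem \ref{t:main}(2) has a model in the work of Bierstedt, Meise, and Summers \cite{BMS1,BMS2}, by which a co-echelon space of order zero is complete precisely when the dual echelon space is quasinormable. The negative results are obtained by placing countably many weights inside a single one and iterating a rescaling argument.

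Section \ref{s:prelim} fixes notation. In Section \ref{s:spaces} we define the spaces and prove the basic estimates. Theorem \ref{t:main} is shown in Section \ref{s:structure}. Section \ref{s:qn} contains the sufficient conditions for quasinormability, and Section \ref{s:failure} the proof of Theorem \ref{t:sharp}.

\section{Preliminaries}\label{s:prelim}

Duals of locally convex spaces carry the strong topology. We write $\N=\{0,1,\dots\}$, $r_+=\max\{r,0\}$, and $T_t\varphi=\varphi(\,\cdot\,-t)$.

\subsection{Fr\'echet spaces}
A continuous linear mapping $S:E\to F$ between Fr\'echet spaces has closed range if and only if every element of $E'$ that vanishes on $\ker S$ belongs to $\im S^t$ \cite[Theorem 26.3]{MV}.

Let $(U_h)_{h>0}$ be the closed unit balls of an increasing fundamental family of seminorms of a Fr\'echet space $E$. Then $E$ is \emph{quasinormable} if
\begin{equation}\label{eq:qn1}
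\forall h\ \exists H\ \forall\varepsilon>0\ \exists B\subset E\text{ bounded}:\quad U_H\subset B+\varepsilon U_h .
\end{equation}
By \cite[Lemma 26.14]{MV}, this is equivalent to
\begin{equation}\label{eq:qn2}
\forall h\ \exists H\ \forall k\ \forall\varepsilon>0\ \exists C>0:\quad U_H\subset CU_k+\varepsilon U_h .
\end{equation}
Quasinormability is inherited by quotients.

\subsection{Weight sequences and weight functions}
A \emph{weight sequence} is a sequence $(M_p)_{p\in\N}$ of positive numbers with $M_p/M_{p-1}\to\infty$. We normalize it by $M_0=1$ and put $M_\alpha=M_{|\alpha|}$. For each $r>0$ the product $C(r)=\prod_{p\ge1}\max\{1,rM_{p-1}/M_p\}$ is finite, and
\begin{equation}\label{eq:M}
r^qM_p\le C(r)M_{p+q},\qquad p,q\in\N.
\end{equation}
A weight sequence $M_p$ is fixed from now on.

A \emph{weight function} is a continuous function $\omega:\R^d\to(0,\infty)$. We put $\norm{g}_{L^\infty_\omega}=\norm{g/\omega}_{L^\infty}$. With this norm, the continuous functions $g$ such that $g/\omega$ tends to zero at infinity form a separable Banach space $C_{0,\omega}$, in which $\D(\R^d)$ is dense. For a measurable $w:\R^d\to[0,\infty]$, $h>0$, and $\varphi\in C^\infty(\R^d)$, we set
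\[
\norm{\varphi}_{L^1_w}=\int_{\R^d}|\varphi|w,\qquad
\norm{\varphi}_{h,w}=\sum_{\alpha\in\N^d}\frac{h^{|\alpha|}}{M_\alpha}\norm{\varphi^{(\alpha)}}_{L^1_w},
\]
with $0\cdot\infty=0$. The constant weight is denoted by $\mathbf 1$.

We shall often use the following consequence of the Sobolev and Arzel\`a-Ascoli theorems. If $(\varphi_n^{(\alpha)})_n$ is bounded in $L^1_{\mathrm{loc}}$ for each $\alpha$, then a subsequence of $(\varphi_n)_n$ converges in $C^\infty(\R^d)$.

Finally, fix $\vartheta\in\D(\R^d)$ with support in $[-1/2,1/2]^d$ and integral $1$, and put
\[
\theta(x)=\int_{\R^d}e^{ix\cdot\xi}\vartheta(\xi)\,d\xi,\qquad \theta_n(x)=\theta(2^{-n}x),\qquad \rho=|\theta|^2/\norm{\theta}_{L^2}^2 .
\]
Then $\theta(0)=1$. The set $\{\xi^\beta\vartheta:\beta\in\N^d\}$ is bounded in $\D(\R^d)$, so $\{\theta^{(\beta)}:\beta\in\N^d\}$ is bounded in $\mathcal S(\R^d)$. In particular,
\begin{equation}\label{eq:rho}
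\rho\ge0,\qquad\int_{\R^d}\rho=1,\qquad \int_{\R^d}|\rho^{(\alpha)}(x)|(1+|x|)\,dx\le C2^{|\alpha|}.
\end{equation}
We also fix a non-negative $\eta\in\D(\R^d)$ with support in the unit ball and integral $1$, and write $\eta_r=r^{-d}\eta(\,\cdot\,/r)$.

\section{The spaces $\D^\ast_{L^1_\omega}$ and $\Bd^{\prime\ast}_\omega$}\label{s:spaces}

Let $\omega$ be a weight function. We abbreviate $\norm{\cdot}_h=\norm{\cdot}_{h,\omega}$ and denote by $\D^{M_p,h}_{L^1_\omega}$ the Banach space of smooth functions for which this norm is finite. Set
\[
\DB{\omega}=\varprojlim_{h\to\infty}\D^{M_p,h}_{L^1_\omega},\qquad
\D^{\{M_p\}}_{L^1_\omega}=\varinjlim_{h\to0^+}\D^{M_p,h}_{L^1_\omega}.
\]
Taking a supremum over $\alpha$ instead of a sum, as in \cite{DNV}, gives the same limits. Let $\B^{\prime\ast}_\omega$ be the strong dual of $\D^\ast_{L^1_\omega}$. A function $g$ with $\norm{g}_{L^\infty_\omega}<\infty$ defines elements $g^{(\alpha)}\in\B^{\prime\ast}_\omega$ by $\ev{g^{(\alpha)}}{\varphi}=(-1)^{|\alpha|}\int g\varphi^{(\alpha)}$. As in \cite{DNV}, $\Bd^{\prime\ast}_\omega$ is the closure in $\B^{\prime\ast}_\omega$ of (the image of) $C_c(\R^d)$.

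\begin{remark}\label{r:measurable}
The weights in \cite{DNV} are only measurable. They are moderate, however, and hence comparable to the continuous weight $\omega*\eta$, which defines the same spaces.

For general measurable weights one cannot expect continuous $f_\alpha$. Let $K$ be a closed, nowhere dense, $\Z^d$-periodic set of positive measure, and put $\omega=1+|x|1_K$ and $f=|x|^{1/2}1_K$. Truncating and then mollifying shows that $f\in\Bd^{\prime\ast}_\omega$. Continuous functions satisfying \eqref{eq:bounds} also satisfy it with $\omega$ replaced by $\mathbf 1$. So \eqref{eq:series} and \eqref{eq:rho} would make $\ev{f}{T_m\rho}$ bounded for $m\in\Z^d$, which it is not.
\end{remark}

The rest of this section concerns the Beurling case. We put
\[
U_h=\{\varphi\in\DB{\omega}:\norm{\varphi}_h\le1\},\qquad \norm{f}'_h=\sup_{\varphi\in U_h}|\ev f\varphi| .
\]
The functionals with $\norm f'_h<\infty$ form a Banach space $\B'_h$. These spaces increase with $h$, are continuously included in $\B^{\prime(M_p)}_\omega$, and exhaust it. Let $\Bd'_h$ be the closure of $C_c(\R^d)$ in $\B'_h$. It is contained in $\Bd^{\prime(M_p)}_\omega$, and it is separable because $\norm g'_h\le\norm g_{L^\infty_\omega}$.

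\subsection{Band-limited cut-offs}
Below, $c_h$ denotes a constant depending only on $h$, $d$, $\theta$, and the weight sequence.

\begin{lemma}\label{l:leibniz}
Let $(\chi_j)_j$ be a countable family of smooth functions such that $\kappa=\sup_\beta\sum_j|\chi_j^{(\beta)}|$ is bounded. For every measurable $w\ge0$ and $\varphi\in C^\infty(\R^d)$,
\[
\sum_j\norm{\chi_j\varphi}_{h,w}\le c_h\norm{\varphi}_{2h,\kappa w}.
\]
In particular, with $\omega_n(x)=\omega(x)/(1+2^{-n}|x|)$,
\begin{equation}\label{eq:cut1}
\norm{\theta_n\varphi}_h\le c_h\norm{\varphi}_{2h,\omega_n}\le c_h\norm\varphi_{2h},\qquad n\in\N,
\end{equation}
and
\begin{equation}\label{eq:cut2}
\sum_{n\in\N}\norm{(\theta_{n+1}-\theta_n)\varphi}_h\le c_h\norm\varphi_{2h}.
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule and \eqref{eq:M} with $r=4h$,
\[
\sum_j\norm{\chi_j\varphi}_{h,w}\le\sum_{\beta,\gamma}\frac{(2h)^{|\beta|+|\gamma|}}{M_{\beta+\gamma}}\norm{\varphi^{(\gamma)}}_{L^1_{\kappa w}}\le 2^dC(4h)\norm\varphi_{2h,\kappa w}.
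\]
We have $|\theta_n^{(\beta)}(x)|\le C2^{-n|\beta|}(1+2^{-n}|x|)^{-1}$ with $C$ independent of $n$ and $\beta$. This gives \eqref{eq:cut1}. It also gives a uniform bound for $\sum_n|\theta_{n+1}^{(\beta)}-\theta_n^{(\beta)}|$ when $\beta\ne0$. For $\beta=0$ such a bound follows by summing $|\theta(y/2)-\theta(y)|\le C\min\{|y|,|y|^{-1}\}$ over $y=2^{-n}x$. Hence \eqref{eq:cut2} holds.
\end{proof}

Thus $\ev{\theta_nf}{\varphi}=\ev f{\theta_n\varphi}$ defines $\theta_nf$ for $f\in\B^{\prime(M_p)}_\omega$, and $\norm{\theta_nf}'_{2h}\le c_h\norm f'_h$.

\begin{lemma}\label{l:compact}
Let $w\le\omega$ be a weight function. Suppose that, for each $\alpha$, the integrals $\int_{|x|\ge R}|\varphi^{(\alpha)}|w$ tend to zero as $R\to\infty$, uniformly for $\varphi\in U_{2h}$. Then $U_{2h}$ is precompact for $\norm\cdot_{h,w}$. In particular, $\theta_nU_{4h}$ is precompact for $\norm\cdot_h$, for all $n$ and $h$.
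\end{lemma}

\begin{proof}
On $U_{2h}$, the terms of $\norm\cdot_{h,w}$ with $|\alpha|>P$ contribute at most $2^{-P}$. The other terms have uniformly small tails, and $U_{2h}$ is relatively compact in $C^\infty(\R^d)$. This proves the first assertion. For the second, apply it with $2h$ and $w=\omega_n$, and use \eqref{eq:cut1}.
\end{proof}

\subsection{Representations with continuous coefficients}
The Hahn-Banach theorem yields series with measurable coefficients. Making them continuous costs a derivative, and this is usually paid for with $(M.2)'$. We use instead Schwartz's parametrix of the Laplacian \cite{Schwartz}, at a scale that depends on the order of the term and on the location.

\begin{lemma}\label{l:coefficients}
Let $w\le\omega$ be a weight function, and let $f$ be a linear functional on $\DB\omega$ with $|\ev f\varphi|\le\norm\varphi_{h,w}$. There are $f_\alpha\in C(\R^d)$ such that
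\[
\ev f\varphi=\sum_\alpha(-1)^{|\alpha|}\int_{\R^d} f_\alpha\varphi^{(\alpha)},\qquad |f_\alpha|\le C_d\frac{h^{|\alpha|}}{M_\alpha}w,
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
The Hahn-Banach theorem in $\ell^1(\N^d;L^1_w)$ gives such a representation with measurable coefficients $b_\alpha$ satisfying $|b_\alpha|\le h^{|\alpha|}w/M_\alpha$.

We claim that there is $c=c(d)$ with the following property. If $b$ is measurable, $|b|\le w$, and $\varepsilon>0$, then there are continuous functions $u_0,\dots,u_d$ with $|u_0|\le cw$, $|u_i|\le c\varepsilon w$ for $i\ge1$, and
\begin{equation}\label{eq:split}
\int b\varphi=\int u_0\varphi-\sum_{i=1}^d\int u_i\partial_i\varphi
\end{equation}
for all smooth $\varphi$ with $\varphi,\partial_1\varphi,\dots,\partial_d\varphi\in L^1_w$.

Cutting off the fundamental solution of the Laplacian gives $K_0,\dots,K_d\in L^1$, supported in the unit ball, with $\delta=K_0+\sum_{i\ge1}\partial_iK_i$. For $K_{i,r}=r^{-d}K_i(\,\cdot\,/r)$ we have $\delta=K_{0,r}+r\sum_{i\geq1}\partial_iK_{i,r}$. For each unit lattice cube $Q$, choose $0<r_Q\le\min\{1,\varepsilon\}$ such that $w(y)\le2w(x)$ whenever $y\in Q$ and $|x-y|\le r_Q$. Set
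\[
u_0=\sum_Q(b1_Q)*K_{0,r_Q},\qquad u_i=\sum_Qr_Q\,(b1_Q)*K_{i,r_Q},\quad i\geq1.
\]
Each convolution is continuous, is bounded by $2\norm{K_i}_{L^1}w$, and vanishes at distance greater than $1$ from $Q$. So the $u_i$ are continuous and satisfy the bounds with $c=2\cdot4^d\max_i\norm{K_i}_{L^1}$. Identity \eqref{eq:split} holds for each cube separately, and we may sum over $Q$ by dominated convergence. This proves the claim.

Apply it to the appropriate multiple of $b_\alpha$, with $\varepsilon=hM_{|\alpha|}/M_{|\alpha|+1}$. We obtain functions $u_{\alpha,i}$ that satisfy \eqref{eq:split} for $b=b_\alpha$ and
\[
|u_{\alpha,0}|\le c\frac{h^{|\alpha|}}{M_{|\alpha|}}w,\qquad |u_{\alpha,i}|\le c\frac{h^{|\alpha|+1}}{M_{|\alpha|+1}}w,\quad i\ge1 .
\]
It remains to put $f_\alpha=u_{\alpha,0}+\sum_{i:\,\alpha_i>0}u_{\alpha-e_i,i}$.
\end{proof}

\section{The structure of $\Bd^{\prime\ast}_\omega$}\label{s:structure}

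Following \cite{DNV}, we express the first structure theorem as the surjectivity of a linear mapping. Let $\Lambda_h$ be the Banach space of all families $a=(a_\alpha)_{\alpha\in\N^d}$ in $C_{0,\omega}$ with
\[
\norm a_{\Lambda_h}=\sup_\alpha h^{-|\alpha|}M_\alpha\norm{a_\alpha}_{L^\infty_\omega}<\infty .
\]
Put $\Lambda_{(M_p)}=\bigcup_h\Lambda_h$ and $\Lambda_{\{M_p\}}=\varprojlim_{h\to0^+}\Lambda_h$. The formula
\[
\ev{Sa}\varphi=\sum_\alpha(-1)^{|\alpha|}\int_{\R^d} a_\alpha\varphi^{(\alpha)}
\]
defines $S:\Lambda_\ast\to\B^{\prime\ast}_\omega$, and $|\ev{Sa}\varphi|\le\norm a_{\Lambda_h}\norm\varphi_h$.

Let $\Lambda_{\mathrm{fin}}$ consist of the families with finitely many non-zero entries, all in $\D(\R^d)$. Integration by parts gives $S(\Lambda_{\mathrm{fin}})\subset\D(\R^d)$. Every $a\in\Lambda_h$ is the limit in $\Lambda_{2h}$ of its finite sections, and hence of elements of $\Lambda_{\mathrm{fin}}$. In both cases this will show that $\im S\subset\Bd^{\prime\ast}_\omega$ and that the series $Sa=\sum_\alpha a_\alpha^{(\alpha)}$ converges strongly. The first structure theorem then says that $\im S=\Bd^{\prime\ast}_\omega$.

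\begin{proof}[Proof of Theorem \ref{t:main}(1)]
The space $\B^{\prime\{M_p\}}_\omega$ is the strong dual of an $(LB)$-space, so it is a Fr\'echet space. The mapping $S$ is continuous for the weak-$*$ topology, hence continuous by the closed graph theorem. Since $\Lambda_{\mathrm{fin}}$ is dense in $\Lambda_{\{M_p\}}$, we have $C_c(\R^d)\subset\im S\subset\Bd^{\prime\{M_p\}}_\omega$. It suffices to prove that $\im S$ is closed.

Let $\mu\in(\Lambda_{\{M_p\}})'$ vanish on $\ker S$. There are $C,h>0$ with $|\mu(a)|\le C\norm a_{\Lambda_h}$. The restriction of $\mu$ to the coordinate $\alpha$ is therefore a Radon measure $\mu_\alpha$ with
\[
\int_{\R^d}\omega\,d|\mu_\alpha|\le Ch^{-|\alpha|}M_\alpha .
\]
For $g\in\D(\R^d)$ and $\alpha\ne0$, the family with $g^{(\alpha)}$ in position $0$, $-g$ in position $\alpha$, and zeros elsewhere belongs to $\ker S$. Hence $\mu_\alpha=(-1)^{|\alpha|}\mu_0^{(\alpha)}$ in $\D'(\R^d)$. As all its derivatives are measures, $\mu_0$ is a smooth function $\varphi$, and the above bound gives $\norm\varphi_{h/2}<\infty$. The equality $\mu(a)=\ev{Sa}\varphi$ holds on $\Lambda_{\mathrm{fin}}$, and thus on $\Lambda_{\{M_p\}}$. So $\mu\in\im S^t$, and the closed range theorem applies.
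\end{proof}

This proof works for any sequence of positive numbers $M_p$. In the Beurling case we first identify the range of $S$, for an arbitrary weight function.

\begin{proposition}\label{p:range}
We have $S(\Lambda_{(M_p)})=\bigcup_{h>0}\Bd'_h$. Moreover, $\theta_nf\in\Bd'_{4h}$ for all $f\in\B'_h$ and $n\in\N$.
\end{proposition}

\begin{proof}
Approximation by $\Lambda_{\mathrm{fin}}$ shows that $S(\Lambda_h)\subset\Bd'_{2h}$. Let $f\in\B'_h$. By \eqref{eq:cut1}, $|\ev{\theta_nf}\varphi|\le c_h\norm f'_h\norm\varphi_{2h,\omega_n}$. Since $\omega_n/\omega$ vanishes at infinity, Lemma \ref{l:coefficients} yields
\begin{equation}\label{eq:lift}
\theta_nf=Sa\quad\text{for some }a\in\Lambda_{2h}\text{ with }\norm a_{\Lambda_{2h}}\le C_dc_h\norm f'_h .
\end{equation}
In particular, $\theta_nf\in\Bd'_{4h}$.

Now let $f\in\Bd'_h$. Write $f=\sum_jg_j$ with $g_j\in C_c(\R^d)$ and $\sum_j\norm{g_j}'_h<\infty$. Choose $n_j$ such that $\norm{(1-\theta_{n_j})g_j}_{L^\infty_\omega}\le2^{-j}$. Apply \eqref{eq:lift} to $\theta_{n_j}g_j$, and add $(1-\theta_{n_j})g_j$ to the coordinate $0$. This gives $g_j=Sa^j$ with
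\[
\norm{a^j}_{\Lambda_{2h}}\le C_dc_h\norm{g_j}'_h+2^{-j}.
\]
Hence $a=\sum_ja^j$ converges in $\Lambda_{2h}$, and $f=Sa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
\emph{Sufficiency.} Let $f\in\Bd^{\prime(M_p)}_\omega$. If $B\subset\DB\omega$ is bounded, so is $\bigcup_n\theta_nB$, by \eqref{eq:cut1}. Thus the multiplications by $\theta_n$ are equicontinuous on $\B^{\prime(M_p)}_\omega$. They converge pointwise to the identity on $C_c(\R^d)$, so $\theta_nf\to f$ strongly.

By \eqref{eq:cut1} and Proposition \ref{p:range}, there are $h,C>0$ such that $\theta_nf\in\Bd'_h$ and $\norm{f-\theta_nf}'_h\le C$ for all $n$. Choose $H\ge h$ as in \eqref{eq:qn1}. For each $\varepsilon>0$ there is a bounded set $B$ with
\[
\norm{f-\theta_nf}'_H\le\sup_{\varphi\in B}|\ev{f-\theta_nf}\varphi|+C\varepsilon .
\]
Hence $\theta_nf\to f$ in $\B'_H$, and $f\in\Bd'_H\subset\im S$.

\emph{Necessity.} Fix $h>0$. The space $Y=\Bd^{\prime(M_p)}_\omega\cap\B'_{2h}$ is closed in $\B'_{2h}$. By assumption and Proposition \ref{p:range}, it is the union of its closed subspaces $Y\cap\Bd'_H$, where $H\ge4h$ is an integer. By Baire's theorem, $Y\subset\Bd'_H$ for one such $H$. We show that \eqref{eq:qn2} holds with this $H$.

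Suppose not. Then there are $k,\varepsilon>0$ such that $U_H\not\subset jU_k+\varepsilon U_h$ for all $j\geq1$. The Hahn-Banach theorem provides functionals $g_j$ with
\[
\norm{g_j}'_h\le1/\varepsilon,\qquad\norm{g_j}'_k\le1/j,\qquad\norm{g_j}'_H\ge1 .
\]
The sequence $(g_j)$ is bounded in $\B'_h$ and tends to zero pointwise. By Lemma \ref{l:compact}, $\lim_j\norm{\theta_ng_j}'_H=0$ for each $n$. On the other hand, \eqref{eq:cut2} implies that $\theta_n\varphi\to\varphi$ in $\DB\omega$ for every $\varphi$ in this space. So $\liminf_n\norm{\theta_ng_j}'_H\ge1$ for each $j$. Starting from $n_1=0$, we can therefore choose alternately $j_i\ge2^i$ and $n_{i+1}>n_i$ such that
\[
\norm{\theta_{n_i}g_{j_i}}'_H<1/4,\qquad\norm{\theta_{n_{i+1}}g_{j_i}}'_H>3/4 .
\]
Put $u_i=(\theta_{n_{i+1}}-\theta_{n_i})g_{j_i}$. Then $u_i\in\Bd^{\prime(M_p)}_\omega$ by Proposition \ref{p:range}, and $\norm{u_i}'_H>1/2$. By \eqref{eq:cut2},
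\[
\norm{u_i}'_{2k}\le c_k2^{-i},\qquad\sum_i|\ev{u_i}\varphi|\le\frac{c_h}\varepsilon\norm\varphi_{2h}.
\]
For every sequence $s=(s_i)$ of zeros and ones, the first bound shows that $f_s=\sum_is_iu_i$ converges in $\Bd^{\prime(M_p)}_\omega$. The second shows that $f_s\in Y\subset\Bd'_H$.

We finish with a standard category argument (cf.\ Rosenthal's theorem on operators on $\ell^\infty$ \cite{Rosenthal}). The separable space $\Bd'_H$ is covered by countably many closed balls of $\B'_H$ of radius $1/4$. These balls are weak-$*$ closed, and $s\mapsto f_s$ is weak-$*$ continuous on the Cantor space. By Baire's theorem, the preimage of one ball has non-empty interior. For large $i$ it then contains two sequences that differ only in position $i$. This gives $\norm{u_i}'_H\le1/2$, a contradiction.
\end{proof}

\section{Quasinormability of $\DB{\omega}$}\label{s:qn}

The first criterion is proved by regularization, as are \cite[Lemma 2]{DNV} and the related results in \cite{Debrouwere,DHV}. Condition $(M.2)'$ is not needed because only finitely many derivatives have to be approximated.

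\begin{proposition}\label{p:moderate}
Let $\omega$ and $v$ be weight functions with $\omega(x+t)\le\omega(x)v(t)$ for all $x,t\in\R^d$. If $\DB v\ne\{0\}$, then $\DB\omega$ is quasinormable.
\end{proposition}

\begin{proof}
The function $v_0(t)=\sup_x\omega(x+t)/\omega(x)$ is measurable and submultiplicative, and $1/v(-t)\le v_0(t)\le v(t)$. Let $\mathcal A$ be the space of smooth $\chi$ with $\norm\chi_{k,v_0}<\infty$ for all $k$. It is non-trivial and translation invariant. By Lemma \ref{l:leibniz} it is invariant under multiplication by $e^{i\xi\cdot x}$ for $|\xi|\le1$, and hence for all $\xi\in\R^d$. If $F\in(L^1_{v_0})'$ annihilates $\mathcal A$, Fourier uniqueness gives $F\,T_t\chi=0$ almost everywhere for all $t$ and $\chi\in\mathcal A$, so $F=0$. Thus $\mathcal A$ is dense in $L^1_{v_0}$.

Let $h,\varepsilon>0$ and $V=\sup_{|t|\le1}v_0(t)$. For $\varphi\in U_{2h}$, $|t|\le1$, and $P\in\N$,
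\[
\norm{\varphi-T_t\varphi}_h\le(1+V)2^{-P}+V|t|\sum_{|\alpha|\le P}\sum_{i=1}^d\frac{h^{|\alpha|}}{M_\alpha}\norm{\varphi^{(\alpha+e_i)}}_{L^1_\omega}.
\]
For fixed $P$ the double sum is bounded on $U_{2h}$. Hence there is $r>0$ such that $\norm{\varphi-\varphi*\eta_r}_h\le\varepsilon/2$ for all $\varphi\in U_{2h}$. Choose $\chi\in\mathcal A$ with $\norm{\chi-\eta_r}_{L^1_{v_0}}\le\varepsilon/2$. The inequality $\norm{F*G}_{L^1_\omega}\le\norm F_{L^1_\omega}\norm G_{L^1_{v_0}}$ gives
\[
\norm{\varphi-\varphi*\chi}_h\le\varepsilon,\qquad\norm{\varphi*\chi}_k\le\norm\chi_{k,v_0},
\]
for all $\varphi\in U_{2h}$ and $k>0$. This is \eqref{eq:qn1} with $H=2h$.
\end{proof}

\begin{proposition}\label{p:fast}
Let $\omega$ be a weight function that is of class $C^1$ outside a ball. Suppose that the radial derivative of $\log\omega$ tends to $+\infty$, or tends to $-\infty$, as $|x|\to\infty$. Then $\DB\omega$ is quasinormable.
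\end{proposition}

\begin{proof}
Put $\nu=x/|x|$ and $m_R=\inf_{|x|\ge R}|\nu\cdot\nabla\omega|/\omega$. For large $R$, the function $\nu\cdot\nabla\omega$ has constant sign on $|x|\geq R$. Let $u$ be smooth, and let $\zeta$ be a compactly supported Lipschitz function with $0\le\zeta\le1$, $|\nabla\zeta|\le1$, and $\zeta=0$ on $|x|\le R$. Integration by parts gives
\[
m_R\int\zeta|u|\omega\le\Big|\int\operatorname{div}(\zeta|u|\nu)\,\omega\Big|\le\int(d|u|+|\nabla u|)\omega .
\]
Exhausting $|x|\geq R+1$ by the sets $\{\zeta=1\}$, we see that the right-hand side also bounds $m_R\int_{|x|\ge R+1}|u|\omega$. Take $u=\varphi^{(\alpha)}$. Since $m_R\to\infty$, Lemma \ref{l:compact} shows that $U_{2h}$ is precompact for $\norm\cdot_h$. So \eqref{eq:qn1} holds with finite sets $B$.
\end{proof}

\begin{remark}\label{r:examples}
In the Beurling case, Assumption 1 of \cite{DNV} gives the hypothesis of Proposition \ref{p:moderate} with $v=Ce^{A(\lambda\,\cdot\,)}$, where $A$ is the associated function of $A_p$. Indeed, $\mathcal S^{(M_p)}_{(A_p)}(\R^d)\subset\DB v$.

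If $v(t)=Ce^{\lambda|t|^s}$ with $0<s<1$, then $\DB v$ is non-trivial for every $M_p$: it contains the Fourier transforms of compactly supported Gevrey functions of order less than $1/s$. Together with Proposition \ref{p:fast}, this covers $\omega(x)=e^{c|x|^s}$ for all $c\in\R$, all $0<s\ne1$, and all $M_p$.
\end{remark}

\section{Failure of the structure theorem in the Beurling case}\label{s:failure}

\subsection{Families of weights}
We say that a family $\W$ of weight functions has \emph{property $(Q)$} if there are $H>0$ and constants $C_k$, $k>0$, such that the following holds. For all $w\in\W$ and $\varphi\in\DB w$ with $\norm\varphi_{H,w}\le5$, there is $\psi\in C^\infty(\R^d)$ with
\[
\norm{\varphi-\psi}_{L^1_w}\le1/2,\qquad\norm\psi_{k,w}\le C_k\quad\text{for all }k>0 .
\]

\begin{lemma}\label{l:glue}
Let $\W$ be a countable family of weight functions, each tending to $\infty$ at infinity. There is a weight function $\omega$, which is an infimum of translates of members of $\W$, such that quasinormability of $\DB\omega$ implies property $(Q)$ for $\W$.
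\end{lemma}

\begin{proof}
Let $(w_n)_{n\ge1}$ list each member of $\W$ infinitely often. Choose points $x_n$ inductively, each so far from the origin and from the preceding points that $\widetilde w_n=T_{x_n}w_n$ satisfies, for all $m<n$,
\[
\widetilde w_n\ge\widetilde w_m\ \text{ on }B(x_m,m)\cup B(0,n),\qquad \widetilde w_m\ge\widetilde w_n\ \text{ on }B(x_n,n).
\]
This is possible because each $w_n$ is locally bounded and tends to infinity. Then $\omega=\inf_n\widetilde w_n$ is locally a finite minimum, so it is a weight function. Moreover, $T_{-x_n}\omega\le w_n$, with equality on $B(0,n)$.

Suppose that $\DB\omega$ is quasinormable. Choose $H$ and a bounded set $B$ with $5U_H\subset B+\frac12U_1$, and put $C_k=\sup_{\psi\in B}\norm\psi_{k,\omega}$. Let $w$ and $\varphi$ be as in $(Q)$. For each $n$ with $w_n=w$ we have $T_{x_n}\varphi\in5U_H$. So there is $\psi_n$ with
\[
\norm{\varphi-\psi_n}_{L^1_{T_{-x_n}\omega}}\le1/2,\qquad\norm{\psi_n}_{k,T_{-x_n}\omega}\le C_k\quad\text{for all }k.
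\]
Along these $n$, the weight $T_{-x_n}\omega$ eventually equals $w$ on any given ball. Hence a subsequence of $(\psi_n)$ converges in $C^\infty(\R^d)$. By Fatou's lemma, its limit has the required properties.
\end{proof}

Let $G:[0,\infty)\to[1,\infty]$ be continuous and non-decreasing, with $G=1$ on $[0,2]$. We denote by $\W_G$ the family of weight functions
\[
w_{R,N,j}(x)=\Big(1+\frac{|x|}R\Big)\min\Big\{N,\,G\Big(\frac{|x|}{2^jR}\Big)\Big\},
\]
where $R,N\geq1$ and $j\geq0$ are integers. Each of them grows only linearly. Yet property $(Q)$ forces the existence of a test function that decays at the rate prescribed by $G$.

\begin{lemma}\label{l:rescale}
If $\W_G$ has property $(Q)$, then there is a non-zero $\psi\in C^\infty(\R^d)$ with $\norm\psi_{k,G(|\,\cdot\,|)}<\infty$ for all $k>0$.
\end{lemma}

\begin{proof}
Let $H$ and $C_k$ be as in $(Q)$, and put $D_k=2C_k$. Write $w_j=w_{R,N,j}$; the integer $R$ will be chosen independently of $N$ and $j$. Call $j$ \emph{good} if there is $\varphi\in\DB{w_j}$ with $\int\varphi=1$ and $\norm\varphi_{H,w_j}\le5$. As $w_j\ge1$, the function that $(Q)$ associates to $\varphi$ has an integral of modulus at least $1/2$. After normalizing, we obtain for each good $j$ a function $\psi$ with
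\begin{equation}\label{eq:good}
\int_{\R^d}\psi=1,\qquad\norm\psi_{k,w_j}\le D_k\quad\text{for all }k>0.
\end{equation}

\emph{Step 1: all large $j$ are good.} Let $\rho_r=r^{-d}\rho(\,\cdot\,/r)$. By \eqref{eq:rho}, $\norm{\rho_r}_{H,\mathbf 1}\to1$ as $r\to\infty$. Fix $r$ with $\norm{\rho_r}_{H,\mathbf 1}<2$. For all sufficiently large $R$ we have $\norm{\rho_r}_{H,1+|\,\cdot\,|/R}<3$. For such $R$ and any $N$, dominated convergence gives $\norm{\rho_r}_{H,w_j}<3$ when $j$ is large.

\emph{Step 2: if $R$ is large and $j+1$ is good, then $j$ is good.} Let $\psi$ satisfy \eqref{eq:good} for $j+1$. For $L\ge4$ put
\[
\varphi(x)=\int_{\R^d}\psi(y)\eta_R(x-y/L)\,dy,
\]
so that $\int\varphi=1$. For $|t|\le R$ we have
\begin{equation}\label{eq:weights}
w_j(t+y/L)\le\begin{cases}3,&|y|\le LR,\\ 3w_{j+1}(y)/L,&|y|\ge LR.\end{cases}
\end{equation}
Indeed, in the first case $|t+y/L|\le2R$. In the second, $|t+y/L|\le2|y|/L\le|y|/2$ and $1+2|y|/(LR)\le3|y|/(LR)$. In both cases $w_j(t+y/L)\le3w_{j+1}(y)$. Placing the derivatives on either factor, we get
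\begin{equation}\label{eq:derivatives}
\norm{\varphi^{(\alpha)}}_{L^1_{w_j}}\le3\min\big\{L^{|\alpha|}\norm{\psi^{(\alpha)}}_{L^1_{w_{j+1}}},\ D_1R^{-|\alpha|}\norm{\eta^{(\alpha)}}_{L^1}\big\}.
\end{equation}
In particular, $\varphi\in\DB{w_j}$.

We need a better bound for $\alpha=0$. Note that $\norm{\eta_R}_{L^1_{w_j}}\le2$. By \eqref{eq:weights}, the norm of $T_{y/L}\eta_R-\eta_R$ in $L^1_{w_j}$ is at most $3\norm{\nabla\eta}_{L^1}|y|/(LR)$ if $|y|\le LR$, and at most $3w_{j+1}(y)/L+2$ otherwise. Since $w_{j+1}(y)\ge|y|/R$, it is always at most $cw_{j+1}(y)/L$, where $c=5+3\norm{\nabla\eta}_{L^1}$. As $\int\psi=1$, it follows that $\norm{\varphi-\eta_R}_{L^1_{w_j}}\le cD_1/L$. Combining this with \eqref{eq:derivatives}, we find for every $P\in\N$ that
\[
\norm\varphi_{H,w_j}\le2+\frac{cD_1}L+3\cdot2^{-P}D_{2LH}+3D_1\sum_{1\le|\alpha|\le P}\Big(\frac HR\Big)^{|\alpha|}\frac{\norm{\eta^{(\alpha)}}_{L^1}}{M_\alpha}.
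\]
Choose first $L$, then $P$, and finally $R$ so large that each of the last three terms is at most $1$ and Step 1 applies. These choices do not depend on $N$ or $j$. Then $j$ is good.

\emph{Step 3.} By descending induction, $j=0$ is good for every $N$. Let $\psi_N$ be the corresponding function in \eqref{eq:good}. A subsequence of $(\psi_N)$ converges in $C^\infty(\R^d)$ to some $\psi$. The bound $\int|\psi_N|(1+|x|/R)\le D_1$ ensures that $\int\psi=1$. Fatou's lemma gives $\norm\psi_{k,G(|\,\cdot\,|/R)}\le D_k$ for all $k$. So $\psi(R\,\cdot\,)$ is the required function.
\end{proof}

\subsection{Moderate weights}
Let $\sigma:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing, and subadditive, with $\sigma(0)=0$ and $\log r=O(\sigma(r))$ as $r\to\infty$. We call a weight function \emph{$\sigma$-moderate} if $\omega(x+t)\le C\omega(x)e^{\lambda\sigma(|t|)}$ for some $C,\lambda>0$. For these classes of weights, a non-triviality hypothesis like that of \cite{DNV} is both necessary and sufficient. We refer to \cite{DV,Neyt2} for results on non-triviality.

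\begin{theorem}\label{t:classes}
Put $v_\lambda=e^{\lambda\sigma(|\,\cdot\,|)}$. The first structure theorem holds for $\Bd^{\prime(M_p)}_\omega$ for all $\sigma$-moderate weight functions $\omega$ if and only if $\DB{v_\lambda}\ne\{0\}$ for all $\lambda>0$.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{p:moderate} and Theorem \ref{t:main}. For necessity, fix $\lambda$ and put $G(r)=\exp(\lambda\sigma((r-2)_+))$. Since $G(r+s)\le G(r)e^{\lambda\sigma(s)}$, every $w\in\W_G$ satisfies
\[
w(x+t)\le w(x)(1+|t|)e^{\lambda\sigma(|t|)}.
\]
This inequality passes to infima of translates. So the weight $\omega$ that Lemma \ref{l:glue} associates to $\W_G$ is $\sigma$-moderate. By Theorem \ref{t:main}, $\DB\omega$ is quasinormable, and thus $\W_G$ has property $(Q)$. As $v_\lambda\le e^{\lambda\sigma(2)}G(|\,\cdot\,|)$, Lemma \ref{l:rescale} gives a non-zero element of $\DB{v_\lambda}$.
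\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(2)]
Take $\sigma(r)=r$ in Theorem \ref{t:classes}. We must show that the spaces $\DB{v_\lambda}$ are all non-trivial if and only if $(\log p)^p\prec M_p$. For Gelfand-Shilov spaces this criterion is due to Debrouwere and Vindas \cite{DV}. We include a proof, since we impose no regularity on $M_p$.

Suppose that $(\log p)^p\prec M_p$. Let $a=\lambda+1$ and $\chi(x)=\int_\R\exp(ix\xi-\cosh(\xi/a))\,d\xi$. Shifting the contour by $\pm ia$ gives
\[
e^{a|x|}|\chi^{(p)}(x)|\le2a^{p+1}\int_0^\infty(1+s)^p\exp(-e^s/4)\,ds\le C^{p+1}(\log(p+2))^p .
\]
For the last step, put $q=p+2$ and use the inequalities $1+s\le(1+\log q)\max\{1,e^s/q\}$ and $(e^s/q)^p\le8^p\exp(e^s/8)$. Hence $\chi\otimes\dots\otimes\chi$ is a non-zero element of $\DB{v_\lambda}$.

Conversely, let $0\ne\psi\in\DB{v_1}$. For a suitable $\xi'\in\R^{d-1}$, the function
\[
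F(z)=\int_{\R^d}\psi(x)e^{-izx_1-i\xi'\cdot x'}\,dx
\]
is not identically zero. It is bounded and continuous on the strip $|\im z|\le1$, and holomorphic in its interior. Put $M(t)=\sup_p\log(t^p/M_p)$. Integration by parts gives $|F(t\pm i)|\le\norm\psi_{k,v_1}e^{-M(k|t|)}$ for all $k>0$. The boundary values of $\log|F|$ are integrable with respect to harmonic measure, whose density is comparable to $e^{-\pi|t|/2}$. Therefore $\int_0^\infty M(kt)e^{-\pi t/2}\,dt<\infty$. As $M$ is non-decreasing, $M(kt)=O(e^{\pi t/2})$. Now take $t=\frac12\log p$ in $M_p\ge(kt)^pe^{-M(kt)}$. Since $M(kt)=O(p^{\pi/4})=o(p)$, we obtain $\liminf_pM_p^{1/p}/\log p\ge k/2$ for every $k$.
\end{proof}

\subsection{General weights}
For quasianalytic classes, Lemma \ref{l:rescale} already leads to a counterexample. For the other classes we need a second rescaling argument, which we carry out for $d=1$. Let $\mathcal P_\delta$ be the set of all $\varphi\in\DB{\mathbf 1}$ that equal $1$ on $[-\delta,\delta]$ and are supported in $[-2\delta,2\delta]$.

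\begin{lemma}\label{l:plateau}
Let $d=1$, and let $0\ne\psi\in\DB{\mathbf 1}$ be supported in $[-2\delta,2\delta]$. There is $\varphi\in\mathcal P_{\delta/2}$ such that
\[
\norm\varphi_{k,\mathbf 1}\le2\delta\,\norm\psi_{16k,\mathbf 1}/\norm\psi_{L^1},\qquad k>0 .
\]
\end{lemma}

\begin{proof}
Put $\Psi(x)=\norm\psi_{L^2}^{-2}\int_{-\infty}^x|\psi|^2$ and $\varphi(x)=\Psi(6\delta-8|x|)$. The function $\varphi$ is smooth, equals $1$ on $[-\delta/2,\delta/2]$, and is supported in $[-\delta,\delta]$. Also $\norm\varphi_{L^1}\le2\delta$. By Plancherel's theorem and H\"older's inequality,
\[
\norm{\psi^{(q)}}_{L^2}\norm{\psi^{(m-q)}}_{L^2}\le\norm\psi_{L^2}\norm{\psi^{(m)}}_{L^2},\qquad 0\le q\le m.
\]
Moreover, $\norm{\psi^{(p-1)}}_{L^2}\le\sqrt{4\delta}\,\norm{\psi^{(p)}}_{L^1}$ and $\norm\psi_{L^1}\le\sqrt{4\delta}\,\norm\psi_{L^2}$. For $p\ge1$ the Leibniz rule now gives
\[
\norm{\varphi^{(p)}}_{L^1}=2\cdot8^{p-1}\norm{\Psi^{(p)}}_{L^1}\le2\cdot16^{p-1}\frac{\norm{\psi^{(p-1)}}_{L^2}}{\norm\psi_{L^2}}\le\frac\delta2\,16^p\,\frac{\norm{\psi^{(p)}}_{L^1}}{\norm\psi_{L^1}} .
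\]
It remains to multiply by $k^p/M_p$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(1)]
By Theorem \ref{t:main}, it suffices to find $\omega$ such that $\DB\omega$ is not quasinormable.

Let first $d=1$. Put $G=1$ on $[0,2]$, $G(r)=1/(3-r)$ on $[2,3)$, and $G=\infty$ on $[3,\infty)$. Let $\W$ consist of $\W_G$ and the weights
\[
w^{\delta,a,N}(x)=a^{-1}+\tau_\delta(x)+N(|x|-2\delta)_+,\qquad\tau_\delta(x)=\delta^{-2}(\delta-|x|)_+,
\]
where $\delta=2^{-n}$ and $n,a,N$ are positive integers. Note that $\int\tau_\delta=1$ and $\tau_\delta\le1/\delta$. By Lemma \ref{l:glue}, it is enough to show that $\W$ does not have property $(Q)$. Suppose that it does, with constants $H$ and $C_k$.

Lemma \ref{l:rescale} provides a non-zero element of $\DB{\mathbf 1}$ with compact support. After a dilation, Lemma \ref{l:plateau} shows that $\mathcal P_{1/2}\ne\emptyset$.

Next, let $\delta=2^{-n}$ and let $\varphi\in\mathcal P_\delta$ satisfy $\norm\varphi_{H,\mathbf 1}\le a$, where $a$ is an integer. Since $\varphi=1$ on the support of $\tau_\delta$ and $\varphi=0$ for $|x|\ge2\delta$, we have $\norm\varphi_{H,w^{\delta,a,N}}\le2$ for every $N$. Apply $(Q)$ for each $N$, and pass to a limit in $C^\infty(\R)$ along a subsequence. By Fatou's lemma, the limit $\psi$ is supported in $[-2\delta,2\delta]$ and satisfies
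\[
\int_\R|1-\psi|\tau_\delta\le1/2,\qquad\norm\psi_{k,\mathbf 1}\le aC_k\quad\text{for all }k>0.
\]
The first inequality gives $\norm\psi_{L^1}\ge\delta/2$. By Lemma \ref{l:plateau}, there is $\widetilde\varphi\in\mathcal P_{\delta/2}$ with $\norm{\widetilde\varphi}_{H,\mathbf 1}\le4C_{16H}a$.

Fix an integer $K\ge4C_{16H}$. By induction, there are an integer $a_0$ and functions $\varphi_n\in\mathcal P_{2^{-n}}$ with $\norm{\varphi_n}_{H,\mathbf 1}\le a_0K^n$. Repeated integration gives, for all $p\geq1$,
\[
1=\varphi_n(0)\le(4\cdot2^{-n})^{p-1}\norm{\varphi_n^{(p)}}_{L^1}\le4^{p-1}a_0H^{-p}M_p\,(2^{1-p}K)^n .
\]
Choosing $p$ with $2^{p-1}>K$ and letting $n\to\infty$, we reach a contradiction.

Finally, let $d\ge2$ and let $\omega_1$ be the weight on $\R$ just obtained. Put $\omega(x)=\omega_1(x_1)$. Integration with respect to $x_2,\dots,x_d$ is a continuous linear mapping $\DB\omega\to\DB{\omega_1}$. It is surjective: by \eqref{eq:M} and \eqref{eq:rho}, a preimage of $\varphi$ is $\varphi\otimes\rho$, with $\rho$ taken in dimension $d-1$. Thus $\DB{\omega_1}$ is a quotient of $\DB\omega$, and so $\DB\omega$ is not quasinormable.
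\end{proof}

\end{document}
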